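# Maximal solutions of locally monotone SPDEs without compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct unique maximal solutions of stochastic evolution equations that are locally coercive in one norm and locally monotone in a second, possibly weaker, norm. No embedding is assumed compact, and no Lipschitz or noise cancellation condition is imposed. This strengthens the main theorems of Goodair, Crisan and Lang, as well as Goodair's later blow-up criterion. It also removes compactness from the strong well-posedness theorem of Röckner, Shang and Zhang, and contains the local existence theorem of Agresti and Veraar's critical variational setting.

## 1. Known results and what is new

We study
$$du=A(t,u)\,dt+B(t,u)\,dW,\qquad u(0)=u_0. \tag{1}$$

Goodair, Crisan and Lang [6, Theorem 3.15] work with Hilbert spaces $V\subset H\subset U$, assuming coercivity in $H$ and local monotonicity in $U$. They obtain a unique maximal solution whose $L^\infty H\cap L^2V$ norm is infinite if its lifetime $\Theta$ is finite. The best result I know in this framework is that of Goodair [5], who improves the criterion to
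$$\sup_{t<\Theta}\|u(t)\|_U^2+\int_0^\Theta\|u\|_H^2\,dt=\infty. \tag{2}$$
Both papers require:

- a Galerkin approximation rate, which forces $H\subset U$ to be compact;
- local Lipschitz bounds and three cancellation inequalities for the noise;
- a dissipative term in the monotonicity inequality;
- growth in $\|x\|_H$ that is at most quartic in the coercivity inequality and at most quadratic in the monotonicity coefficient.

When both inequalities hold in the same norm, there are three main results.

- Liu and Röckner [9, §5.1] need no compactness, but their monotonicity coefficient may depend on only one of the two arguments. See [3, §3.2] for a recent version with gradient noise.
- Röckner, Shang and Zhang [12] allow dependence on both arguments, which they call *full* local monotonicity. They assume that $V\subset H$ is compact, and impose further restrictions for gradient noise.
- Agresti and Veraar [1] need no compactness and allow critical nonlinearities. They require a Hilbert space $V$, a nondegenerate quasilinear structure and local Lipschitz bounds.

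**New results.** Theorem A removes all four requirements listed for [5, 6] and allows a reflexive Banach space $V$. Theorem B adds continuous dependence in $H$ and an integral blow-up criterion. In the setting of [6], we replace (2) by
$$\lim_{t\uparrow\Theta}\|u(t)\|_H=\infty\quad\text{and}\quad\int_0^\Theta\frac{1+\|u\|_U^p+\|u\|_H^2}{\log(e+\|u\|_H^2)}\,dt=\infty ,$$
where $p$ is the exponent in its hypotheses. Taking $H=U$ gives well-posedness for fully local monotone equations with gradient noise and no compact embedding. To my knowledge this special case is also new.

We do not address moment bounds, or the martingale solutions that [12] obtains under weaker monotonicity. The theories for inviscid equations in [2, 13] are complementary to ours.

**Method.** Stopped Galerkin approximations come from [4, 6], and exponential weights from [9, 10]. We also use Minty's argument and Doob's device of randomly shifted partitions. The new ingredient is a *weighted barycentre* of the Galerkin sequence. We compare the sequence with a piecewise martingale that is repeatedly reset to this barycentre. A barycentre minimises mean square distance, so the resets have a favourable sign. This replaces compactness.

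## 2. Statements

Fix a filtered probability space satisfying the usual conditions, and a cylindrical Brownian motion $W$ on a separable Hilbert space $\mathfrak U$. Let
$$V\hookrightarrow H\hookrightarrow U\hookrightarrow V'$$
be dense continuous embeddings. Here $V$ is a separable reflexive Banach space, $H$ and $U$ are Hilbert spaces, and $U$ is identified with its dual. The spaces may coincide.

We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of both $U$ and $\mathcal L_2(\mathfrak U,U)$. Likewise, $\|\cdot\|_H$ also denotes the norm of $\mathcal L_2(\mathfrak U,H)$. The pairing of $V'$ and $V$ is $\langle\cdot,\cdot\rangle$. The norms of $V,H,U$, extended by $+\infty$, are lower semicontinuous on $V'$.

Fix $1<\alpha<\infty$ with conjugate exponent $\alpha'$. Fix increasing subspaces $V_n\subset V$, closed in $U$, whose union $V_\infty$ is dense in $V$. They may be infinite dimensional. The three norms are equivalent on each $V_n$. Define $P_n:V'\to V_n$ by $(P_ny,x)=\langle y,x\rangle$ for $x\in V_n$.

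The coefficients $A$ and $B$ map $\mathbb R_+\times\Omega\times V$ into $V'$ and $\mathcal L_2(\mathfrak U,U)$, respectively. They are measurable for the product of the progressive and Borel σ-fields. A *rate* is a finite nonnegative progressive process with locally integrable paths. All hypotheses hold for every $(t,\omega)$, and we suppress these variables.

**(H1)** The map $\lambda\mapsto\langle A(x+\lambda y),z\rangle$ is continuous for all $x,y,z\in V$.

**(H2)** For each $R$ there are a rate $f_R$ and $C_R\ge1$ such that, with $\rho_R(x)=f_R+C_R\|x\|_V^\alpha$,
$$\|A(x)\|_{V'}^{\alpha'}+|B(x)|^2\le\rho_R(x), \tag{3}$$
$$2\langle A(x)-A(y),x-y\rangle+|B(x)-B(y)|^2\le(\rho_R(x)+\rho_R(y))|x-y|^2 \tag{4}$$
for all $x,y\in V$ with $\|x\|_H,\|y\|_H\le R$.

Call an open ball $\mathbb B(c,r)\subset H$ with $c\in V_\infty$ *coercive* if there are a rate $f$ and $\kappa>0$ such that, for all large $n$,
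$$2(P_nA(x),x-c)_H+\|P_nB(x)\|_H^2\le f-\kappa\|x\|_V^\alpha,\qquad x\in V_n\cap\mathbb B(c,r). \tag{5}$$

**(H3)** For every $x_0\in H$ and $\varepsilon>0$ there is a coercive ball $\mathbb B(c,r)$ with $\|x_0-c\|_H<\varepsilon r$.

A stronger and simpler condition is:

**(H3+)** Every ball $\mathbb B(0,r)$ is coercive.

A *local solution* $(u,\tau)$ consists of a bounded stopping time $\tau\ge0$ and an adapted $V'$-continuous process satisfying (1) in $V'$ on $[0,\tau]$, with
$$\sup_{t\le\tau}\|u(t)\|_H+\int_0^\tau\|u\|_V^\alpha\,dt<\infty\quad\text{a.s.}$$
A *maximal solution* $(u,\Theta)$ has two properties:

- there are stopping times $\theta_k\uparrow\Theta$ for which each $(u,\theta_k)$ is a local solution;
- every local solution $(u',\tau')$ with the same datum satisfies $\tau'<\Theta$ and $u'=u$ on $[0,\tau']$ a.s.

In particular, a maximal solution is unique.

**Theorem A.** *Assume (H1)–(H3). Every $\mathcal F_0$-measurable $u_0:\Omega\to H$ has a maximal solution $(u,\Theta)$. Almost surely $\Theta>0$, and $u$ is continuous in $U$ and weakly continuous in $H$. Almost surely on $\{\Theta<\infty\}$:*

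1. *$\sup_{t<\Theta}\|u(t)\|_H+\int_0^\Theta\|u\|_V^\alpha\,dt=\infty$;*
2. *$u(t)$ has no strong cluster point in $H$ as $t\uparrow\Theta$;*
3. *under (H3+), $\lim_{t\uparrow\Theta}\|u(t)\|_H=\infty$.*

The next hypothesis provides an Itô formula in $H$. It holds in [1, 5, 6, 9, 12].

**(H4)** Either $H=U$, or both of the following hold:
$$|(x,y)_H|\le C|x|\,\|y\|_V\quad(x\in H,\ y\in V),$$
$$|A(x)|^{\alpha'}+\|B(x)\|_H^2\le\rho_R(x)\quad(x\in V,\ \|x\|_H\le R).$$

In the first case put $[\cdot,\cdot]=\langle\cdot,\cdot\rangle$. In the second, let $[\cdot,\cdot]$ be the continuous extension of $(\cdot,\cdot)_H$ to $U\times V$.

**Theorem B.** *Assume (H1)–(H4).*

1. *Almost surely $u\in C([0,\Theta);H)$.*
2. *Let $u_0^k\to u_0$ in $H$ in probability, with maximal solutions $(u^k,\Theta^k)$. For every bounded stopping time $\tau<\Theta$ and every $\varepsilon>0$,*
$$\mathbb P\Big(\Theta^k>\tau,\ \sup_{t\le\tau}\|u^k(t)-u(t)\|_H<\varepsilon\Big)\to1 .$$
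3. *Assume also (H3+) and*
$$2[A(x),x]+\|B(x)\|_H^2\le\Lambda(x)\Psi(\|x\|_H^2),\qquad x\in V.$$
*Here $\Lambda\ge0$ has the same measurability as $A$, and $\Psi>0$ is $C^1$ and nondecreasing with $\int_0^\infty ds/\Psi(s)=\infty$. Then $\int_0^\Theta\Lambda(u)\,dt=\infty$ a.s. on $\{\Theta<\infty\}$.*

The constants in the hypotheses may depend on a time horizon $T$. In that case, freeze the coefficients and rates after $T$ and patch the solutions by uniqueness.

## 3. Tools

We use two classical theorems.

**Itô formula** ([8, Chapter I, §3]; see also [7]). Let $V$ embed densely in a Hilbert space $E$, and let $\tau$ be a bounded stopping time. Let $x,a,b$ be progressive with values in $V,V',\mathcal L_2(\mathfrak U,E)$, and suppose $\int_0^\tau(\|x\|^\alpha+\|a\|^{\alpha'}+\|b\|^2)<\infty$ a.s. Let $x_0$ be $E$-valued and $\mathcal F_0$-measurable. Suppose that for each $\phi\in V$,
$$(x(t),\phi)_E=(x_0,\phi)_E+\int_0^t\langle a,\phi\rangle\,ds+\int_0^t(b\,dW,\phi)_E$$
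a.e. on $\{t<\tau\}$. Then $x$ has an $E$-continuous version on $[0,\tau)$, starting at $x_0$, and
$$d\|x\|_E^2=(2\langle a,x\rangle+\|b\|^2)\,dt+2(x,b\,dW)_E.$$

**Krylov's theorem** ([9, Theorem 3.1.1]). Consider a finite dimensional equation $dx=a\,dt+b\,dW$ with progressive coefficients that are continuous in $x$. Suppose that, on each ball, $|a|+|b|^2$ is bounded by a rate and
$$2(a(x)-a(y),x-y)+|b(x)-b(y)|^2\le K|x-y|^2$$
for a rate $K$. Suppose also that $2(a(x),x)+|b(x)|^2\le K'(1+|x|^2)$ everywhere, for a rate $K'$. Then every $\mathcal F_0$-measurable datum has a unique global solution.

Our first lemma is a form of Lenglart's inequality.

**Lemma 1.** *Suppose $0\le X(t)\le X_0+\int_0^tg\,ds+M(t)$ for $t$ less than a stopping time $\sigma$. Here $X_0\ge0$ is $\mathcal F_0$-measurable, $g\ge0$ is progressive, and $M$ is a continuous local martingale starting at zero. Then, for $a,b>0$,*
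$$\mathbb P\Big(\sup_{t<\sigma}X(t)>a,\ X_0+\int_0^\sigma g\le b\Big)\le b/a .$$
*It suffices that the hypothesis hold up to each of a sequence of stopping times increasing to $\sigma$.*

*Proof.* Put $\sigma'=\sigma\wedge\inf\{t:X_0+\int_0^tg>b\}$. The nonnegative local martingale $b+M(\cdot\wedge\sigma')$ dominates $X$ before $\sigma'$. Apply the maximal inequality for supermartingales. The last assertion follows from Fatou's lemma. ∎

**Lemma 2.** *If $x_j\to x$ in $V$, then $|B(x_j)-B(x)|\to0$ and $A(x_j)\rightharpoonup A(x)$ in $V'$.*

*Proof.* By (3) and (4), $|B(x_j)-B(x)|^2\le C\|x_j-x\|_V$. Let $a$ be a weak cluster point of the bounded sequence $A(x_j)$. Applying (4) to $x_j$ and $x+\lambda\phi$ gives
$$-2\lambda\langle a-A(x+\lambda\phi),\phi\rangle\le C\lambda^2,\qquad|\lambda|\le1.$$
Let $\lambda\to0$ from both sides. By (H1), $a=A(x)$. ∎

**Lemma 3.** *Let $u,u'$ be local solutions, possibly with different data, whose $H$-norms are at most $R$ before a stopping time $\sigma$. There is a continuous local martingale $M$ starting at zero such that*
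$$e^{-\int_0^t(\rho_R(u)+\rho_R(u'))}|u(t)-u'(t)|^2\le|u_0-u_0'|^2+M(t),\qquad t<\sigma. \tag{6}$$
*Local solutions with the same datum agree on their common interval.*

*Proof.* The Itô formula in $U$ and (4) give (6). For equal data, apply Lemma 1 with $b\downarrow0$, let $R\to\infty$, and use $V'$-continuity at the endpoint. ∎

Let $\Pi_n$ be the projection onto the first $n$ vectors of an orthonormal basis $(e_j)$ of $\mathfrak U$. We need solutions of
$$du_n=P_nA(u_n)\,dt+b_n\,dW,\qquad b_n=P_nB(u_n)\Pi_n, \tag{7}$$
up to the exit time from a given bounded subset of $V_n$.

Suppose first that $\dim V_n<\infty$. Choose an integer $L\ge1$ such that the set lies in $\{|x|<L\}$. Choose rates $K_j$ bounding $2\langle A(x),x\rangle+|B(x)|^2$ on $V_n\cap\{|x|\le j\}$. Add to the drift the dissipative term
$$-x\sum_{j\ge L}K_{j+2}(|x|-j)^+,$$
which vanishes for $|x|\le L$. By (H2) and Lemma 2, Krylov's theorem applies with $K'=K_{L+1}$.

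Sections 4 and 5 therefore prove Theorem A when the $V_n$ are finite dimensional. For an infinite dimensional $V_n$, apply that case of Theorem A(3) to (7), with all three spaces equal to $V_n$. Here (H3+) follows from (3) and the equivalence of norms. This supplies the required solutions of (7), and Sections 4 and 5 then apply unchanged.

## 4. Existence in a coercive ball

Fix a coercive ball $\mathbb B=\mathbb B(c,r)$ and put $R=\|c\|_H+r+1$. Enlarge the rate in (5) so that $f\ge1+f_R$, and set $\rho(x)=f+C_R\|x\|_V^\alpha$. For $0<\eta\le1$ put
$$\delta=\inf\Big\{t:\int_0^tf\ge\eta\Big\}\in(0,1].$$

**Proposition 4.** *If $u_0\in\mathbb B$ a.s., there are local solutions whose terminal times increase to a time $\zeta$ satisfying*
$$\mathbb P(\zeta<\delta\mid\mathcal F_0)\le\frac{\|u_0-c\|_H^2+\eta}{r^2}. \tag{8}$$

### Step 1. The Galerkin estimate

Take $n$ so large that $c\in V_n$ and (5) holds. Let $u_n(0)$ be the $H$-orthogonal projection of $u_0$ onto $V_n$. Solve (7) up to the minimum $\tau_n$ of $\delta$ and the exit time from $\mathbb B$, and keep $u_n$ constant afterwards. Itô's formula and (5) give
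$$\mathbb E\Big[\|u_n(\tau_n)-c\|_H^2+\kappa\int_0^{\tau_n}\|u_n\|_V^\alpha\,\Big|\,\mathcal F_0\Big]\le\|u_0-c\|_H^2+\eta .$$
Thus (8) holds with $\tau_n$ in place of $\zeta$. Also, $I_n=\int_0^{\tau_n}\rho(u_n)$ is bounded in $L^1(\Omega)$.

### Step 2. The barycentre

Define
$$w_n(t)=1_{\{t<\tau_n\}}\exp\Big(-2\int_0^t\rho(u_n)\Big).$$
Pass to a subsequence such that
$$w_n\rightharpoonup w\ \text{ weak* in }L^\infty(\Omega\times[0,1]),\qquad w_nu_n\rightharpoonup z\ \text{ in }L^\alpha(\Omega\times[0,1];V).$$
By Mazur's lemma, convex combinations of these pairs converge a.e. Hence the limits have progressive versions, and $\|z-wc\|_H\le rw$ a.e. Take the upper limit of the convex combinations of the $w_n$, and then right limits in $t$. This gives a version of $w$ that is adapted, nonincreasing, right-continuous and zero on $[\delta,\infty)$.

The stopping times $\tau^j=\inf\{t:w(t)\le1/j\}$ increase to some $\zeta\le\delta$, and $w=0$ after $\zeta$. Therefore
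$$\mathbb E\big[1_{\{\tau_n=\delta\}}(\delta-\zeta)e^{-2I_n}\big]\le\mathbb E\int_\zeta^\delta w_n\,dt\to0 .$$
Since $(I_n)$ is bounded in probability, $\mathbb P(\zeta<\delta=\tau_n)\to0$. Together with Step 1, this proves (8).

It remains to construct a local solution up to a fixed $\tau=\tau^j$. Put
$$u=z/w\ \text{ on }\{t<\tau\},\qquad u=c\ \text{ elsewhere}.$$
Then $u$ is progressive, lies in $\overline{\mathbb B}$ a.e., and belongs to $L^\alpha(\Omega\times[0,1];V)$. Set
$$\chi(t)=1_{\{t<\tau\}}\exp\Big(-2\int_0^t\rho(u)\Big),\qquad\pi_n=\chi w_n,\qquad\mu_n=-d\pi_n .$$
Thus $\mu_n$ is a positive random measure on $(0,1]$, and $\pi_n(1)=0$. By construction,
$$\pi_n(u_n-u)\rightharpoonup0\quad\text{in }L^\alpha(\Omega\times[0,1];V), \tag{9}$$
$$\mu_n\ge2(\rho(u_n)+\rho(u))\pi_n\,dt\ge\pi_n\,dt. \tag{10}$$

### Step 3. Comparison processes

The set $\mathcal D=V_\infty\cap\overline{\mathbb B}$ is $V$-dense in $V\cap\overline{\mathbb B}$ and $H$-dense in $\overline{\mathbb B}$. To see this, first contract towards $c$ and then approximate. Fix $k\ge1$ and make three choices.

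First, choose a simple $\mathcal F_0$-measurable $\mathcal D$-valued $\xi_0$ with $\mathbb E|\xi_0-u_0|^2\le1/k$.

Second, choose $m$ and a bounded progressive $\beta=P_m\beta\Pi_m$, vanishing after time $1$, with
$$\mathbb E\int_0^1|\beta-1_{\{t<\tau\}}B(u)|^2<1/k.$$
Put $N=\int_0^\cdot\beta\,dW$. We may assume that, for some $h_0\in(0,1)$,
$$\|N(t)-N(t')\|_H\le1\qquad\text{whenever }|t-t'|\le h_0.$$
Indeed, cut $\beta$ off when such an increment first reaches $1$. By uniform continuity of the paths, the probability that this happens tends to zero with $h_0$. So the strict approximation inequality is preserved for small $h_0$.

Third, for $h\le h_0$ choose a progressive process $\xi$ taking finitely many values in $\mathcal D$, with
$$\mathbb E\int_0^1\big(|\xi-u|^2+\|\xi-u\|_V^\alpha\big)\le h/k. \tag{11}$$
Set $\xi(0)=\xi_0$.

For $s\in(0,1)$ let $t_0=0$ and $t_i=(i-1+s)h$ for $i\ge1$. Define
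$$v(t)=\xi(t_i)+N(t)-N(t_i),\qquad t_i\le t<t_{i+1}.$$
Then $\|v\|_H\le R$. Write $\hat{\mathbb E}=\int_0^1ds\,\mathbb E$. We will use the identity
$$\int_0^1\sum_{i\ge1}F(t_i)\,ds=\frac1h\int_0^\infty F(t)\,dt. \tag{12}$$
It shows that $\hat{\mathbb E}\int_0^1\|v-u\|_V^\alpha$ is at most a constant times
$$\mathbb E\int_0^h\|\xi_0-u\|_V^\alpha+\frac hk+\sup_{0\le a\le h}\mathbb E\int_0^{1-a}\|u(t+a)-u(t)\|_V^\alpha\,dt+\mathbb E\sup_{|t-t'|\le h}\|N(t)-N(t')\|_V^\alpha .$$
This tends to zero with $h$, by continuity of translations and dominated convergence. Fix $h$ for which it is at most $1/k$, and enlarge $m$ so that $v$ takes values in $V_m$.

We suppress the dependence of $v,\xi,\beta,h,m$ on $k$. By Lemma 2, (3) and Vitali's theorem,
$$\hat{\mathbb E}\int_0^\tau\Big(\|v-u\|_V^\alpha+|\rho(v)-\rho(u)|+|B(v)-B(u)|^2+|\beta-B(u)|^2\Big)\to0 \tag{13}$$
as $k\to\infty$.

### Step 4. Strong convergence

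Write $\nu_n(F)=\hat{\mathbb E}\int_0^1\pi_nF\,dt$. Write $a_{n,k}\approx0$ if $\lim_k\limsup_n|a_{n,k}|=0$. Note that
$$\sup_{n,k}\nu_n\big(\rho(u_n)+\rho(v)+\rho(u)\big)<\infty. \tag{14}$$

Let $n\ge m$ and $Y=u_n-v$. This process is $V_n$-valued and is bounded in $U$ uniformly in $n$ and $k$. Let $X$ be either $|Y|^2$ or $(Y,\phi)^2$ with $\phi\in V_n$. Let $D$ be its Itô drift between grid points and before $\tau_n$. The product rule for $\pi_nX$ gives
$$\hat{\mathbb E}\int X(t-)\,d\mu_n+\hat{\mathbb E}\sum_{i\ge1}\pi_n(t_i)\big(X(t_i-)-X(t_i)\big)=\mathbb E[\pi_n(0)X(0)]+\nu_n(D). \tag{15}$$
The stochastic integrals have mean zero because $Y$ and $\beta$ are bounded and $\mathbb EI_n<\infty$.

Take $X=|Y|^2$, and call the two terms on the left $S_{n,k}$ and $J_{n,k}$. Put
$$\xi^-(t)=\xi((t-h)^+)+N(t)-N((t-h)^+),$$
so that $v(t_i-)=\xi^-(t_i)$. By (12),
$$\begin{aligned}J_{n,k}&=h^{-1}\nu_n\big(|u_n-\xi^-|^2-|u_n-\xi|^2\big)\\&=h^{-1}\nu_n\big(|u-\xi^-|^2-|u-\xi|^2+2(u_n-u,\xi-\xi^-)\big).\end{aligned}$$
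The last term vanishes as $n\to\infty$, by (9). Hence (11) gives the key sign condition
$$\liminf_nJ_{n,k}\ge-1/k. \tag{16}$$

Define the monotonicity gap
$$G(x,y)=(\rho(x)+\rho(y))|x-y|^2-2\langle A(x)-A(y),x-y\rangle-|B(x)-B(y)|^2 .$$
It is nonnegative when $\|x\|_H,\|y\|_H\le R$. Since $Y\in V_n$ and $\beta=P_n\beta\Pi_n$,
$$D\le2\langle A(u_n),Y\rangle+|B(u_n)-\beta|^2=(\rho(u_n)+\rho(u))|Y|^2-G(u_n,v)+\mathcal E,$$
where
$$\begin{aligned}\mathcal E={}&(\rho(v)-\rho(u))|Y|^2+2\langle A(v),u_n-u\rangle+2\langle A(v),u-v\rangle\\&+|B(u_n)-\beta|^2-|B(u_n)-B(v)|^2 .\end{aligned}$$
We have $\nu_n(\mathcal E)\approx0$. For the second term, average over $s$ and use (9). For the others, use (3), (13), (14) and Hölder's inequality.

By (10) and (15),
$$\tfrac12S_{n,k}+\nu_n(G(u_n,v))+J_{n,k}\le\mathbb E|u_n(0)-\xi_0|^2+\nu_n(\mathcal E)\approx0 .$$
The first two terms are nonnegative, so (16) yields
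$$S_{n,k}\approx0,\qquad\nu_n(G(u_n,v))\approx0,\qquad J_{n,k}\approx0. \tag{17}$$
In particular $\nu_n(|Y|^2)\approx0$, by (10). With (13) and boundedness in $U$, this gives
$$\nu_n(|u_n-u|^2)\to0. \tag{18}$$
By (11), (17) and (18), we also have
$$\hat{\mathbb E}\sum_{i\ge1}\pi_n(t_i)|Y(t_i-)|^2=J_{n,k}+h^{-1}\nu_n(|u_n-\xi|^2)\approx0. \tag{19}$$

### Step 5. Convergence of the noise

Fix $\phi\in V_\infty$ and apply (15) to $X=(Y,\phi)^2$. Now
$$D=2(Y,\phi)\langle A(u_n),\phi\rangle+\|(b_n-\beta)^*\phi\|_{\mathfrak U}^2 .$$
By (17) and (19), the left side of (15) is bounded above by a quantity $\approx0$. Since $Y$ is bounded, $\nu_n(|Y|^\alpha)\approx0$. Hölder's inequality then shows that the first term of $D$ contributes $\approx0$. Thus $\nu_n(\|(b_n-\beta)^*\phi\|^2)\approx0$, and (13) gives
$$\nu_n\big(\|(b_n-B(u))^*\phi\|_{\mathfrak U}^2\big)\to0. \tag{20}$$

### Step 6. Convergence of the drift

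Call a family $F_{n,k}$ *negligible* if $\nu_n(|F_{n,k}|\wedge1)\approx0$. By Markov's inequality, a negligible family stays negligible after multiplication by a family that is uniformly bounded in $L^1(\nu_n)$.

Suppose that $F$ is $V'$-valued and $\alpha'$-integrable on $\{t<\tau\}$, and that $F'$ is $\mathcal L_2(\mathfrak U,U)$-valued and square integrable there. Then
$$\nu_n(|\langle F,u_n-u\rangle|)\to0,\qquad\nu_n(|(F',B(u_n)-B(u))|)\to0. \tag{21}$$
For simple $U$-valued $F$, this follows from (18). For simple $F'$ whose values are finite sums of operators $e_j\otimes\phi$ with $\phi\in V_\infty$, it follows from (20). The general case follows by density and (14).

Put
$$Q_n=-2\langle A(u_n),u_n-u\rangle-|B(u_n)-B(u)|^2 .$$
Then
$$\begin{aligned}G(u_n,v)-Q_n={}&(\rho(u_n)+\rho(v))|Y|^2+2\langle A(v)-A(u_n),u-v\rangle+2\langle A(v),u_n-u\rangle\\&+|B(u_n)-B(u)|^2-|B(u_n)-B(v)|^2 .\end{aligned}$$
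This is negligible by (13), (14), (18) and (21). By (17), $Q_n$ is therefore negligible.

Fix $\phi\in V_\infty$ and $\lambda$ with $|\lambda|\|\phi\|_H\le1$, and put $x_\lambda=u+\lambda\phi$. Expand $G(u_n,x_\lambda)\ge0$ and use (18) and (21). Up to a negligible term,
$$0\le\lambda^2|\phi|^2(\rho(u_n)+\rho(x_\lambda))+Q_n+2\lambda\langle A(u_n)-A(x_\lambda),\phi\rangle-|B(u)-B(x_\lambda)|^2 .$$
Drop the last term and use both signs $\lambda=\pm\ell$. For small $\ell>0$, we obtain from (14) that
$$\limsup_n\nu_n\big(|\langle A(u_n)-A(u),\phi\rangle|\wedge1\big)\le C\ell+\sum_\pm\mathbb E\int_0^\tau\big(|\langle A(x_{\pm\ell})-A(u),\phi\rangle|\wedge1\big).$$
By (H1), the right side tends to zero with $\ell$. The pairings on the left are bounded in $L^{\alpha'}(\nu_n)$ and $\alpha'>1$, so the truncation can be removed:
$$\nu_n\big(|\langle A(u_n)-A(u),\phi\rangle|\big)\to0. \tag{22}$$

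### Step 7. The equation

Define the adapted $V'$-continuous process
$$\tilde u(t)=u_0+\int_0^{t\wedge\tau}A(u)\,ds+\int_0^{t\wedge\tau}B(u)\,dW .$$
Before $\tau_n\wedge\tau$, we have $1/\pi_n\le\exp(2I_n+2\int_0^\tau\rho(u))$, which is bounded in probability. Thus (20) and (22) imply
$$\int_0^{\tau_n\wedge\tau}\Big(|\langle A(u_n)-A(u),\phi\rangle|+\|(b_n-B(u))^*\phi\|_{\mathfrak U}^2\Big)dt\to0$$
in probability. A sequence of continuous local martingales whose quadratic variations tend to zero in probability tends to zero uniformly in probability. Hence, for $\phi\in V_\infty$,
$$\sup_{t\le\tau_n\wedge\tau}|\langle\tilde u(t)-u_n(t),\phi\rangle|\to0\quad\text{in probability}.$$
Combining this with (18) gives
$$\mathbb E\int_0^1\chi w\,\big(|\langle\tilde u-u,\phi\rangle|\wedge1\big)=\lim_n\nu_n\big(|\langle\tilde u-u,\phi\rangle|\wedge1\big)=0 .$$
Since $\chi w>0$ before $\tau$ and $V$ is separable, $\tilde u=u$ a.e. on $\{t<\tau\}$. The set $\overline{\mathbb B}$ is closed in $V'$, so $\tilde u(t)\in\overline{\mathbb B}$ for all $t\le\tau$. Thus $(\tilde u,\tau)$ is a local solution. This proves Proposition 4. ∎

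## 5. Proof of Theorem A

**Construction.** By Lemma 3, two local solutions with terminal times $\tau,\tau'$ patch to one with terminal time $\tau\vee\tau'$. The essential supremum $\Theta$ of all terminal times is therefore the limit of an increasing sequence $(\theta_k)$ of them. The corresponding solutions patch to a process $u$.

Fix a coercive ball. Apply Proposition 4 to the datum that equals $u_0$ on $\{u_0\in\mathbb B\}$ and $c$ elsewhere. Set the terminal times to zero off this $\mathcal F_0$-event. We obtain
$$\mathbb P\Big(\int_0^\Theta f<\eta\,\Big|\,\mathcal F_0\Big)\le\frac{\|u_0-c\|_H^2+\eta}{r^2}, \tag{23}$$
the bound being trivial when $u_0\notin\mathbb B$.

Given $\varepsilon>0$, (H3) and separability provide countably many coercive balls $\mathbb B(c_j,r_j)$ such that the balls $\mathbb B(c_j,\varepsilon r_j)$ cover $H$. Letting $\eta\to0$ in (23) gives $\mathbb P(\Theta=0)\le\varepsilon^2$. Hence $\Theta>0$ a.s.

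**Restarting.** Let $(u',\sigma)$ be any local solution. The hypotheses are invariant under the shift $t\mapsto\sigma+t$ of the filtration, coefficients, rates and noise increments. Restart from $u'(\sigma)\in H$ and concatenate. The preceding argument gives $\Theta>\sigma$ a.s. and
$$\mathbb P\Big(\int_\sigma^\Theta f<\eta\,\Big|\,\mathcal F_\sigma\Big)\le\frac{\|u'(\sigma)-c\|_H^2+\eta}{r^2}. \tag{24}$$
Together with Lemma 3, this shows that $(u,\Theta)$ is maximal. The Itô formula gives continuity in $U$ on each $[0,\theta_k)$. Local boundedness in $H$ then gives weak continuity in $H$.

**Assertion 1.** For $L\in\mathbb N$ let
$$\sigma=L\wedge\Theta\wedge\inf\Big\{t<\Theta:\|u(t)\|_H+\int_0^t\|u\|_V^\alpha>L\Big\}.$$
By (3), the integrals in (1) extend $u$ continuously in $V'$ to $[0,\sigma]$. By lower semicontinuity, $u(\sigma)\in H$. Thus $(u,\sigma)$ is a local solution, and $\sigma<\Theta$ a.s. As $L$ is arbitrary, assertion 1 follows.

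**Assertions 2 and 3.** We show that, for every coercive ball,
$$\liminf_{t\uparrow\Theta}\|u(t)-c\|_H\ge r\quad\text{a.s. on }\{\Theta<\infty\}. \tag{25}$$
Fix $T<\infty$ and $r'<r$. Choose $\eta$ with $q=(r'^2+\eta)/r^2<1$. Put
$$\sigma_k=\inf\{t\in[\theta_k,\Theta):\|u(t)-c\|_H\le r'\},\qquad E_k=\{\sigma_k\le T\},$$
with $\inf\emptyset=\infty$. On $E_k$ we have $\sigma_k<\Theta$ and $\|u(\sigma_k)-c\|_H\le r'$. Apply (24) at $\sigma_k\wedge\theta_j$ on the event $\{\sigma_k\le T\wedge\theta_j\}$, and let $j\to\infty$. This gives
$$\mathbb P\Big(E_k\cap\Big\{\int_{\sigma_k}^\Theta f<\eta\Big\}\Big)\le q\,\mathbb P(E_k).$$

The events $E_k$ decrease to an event $E$ on which $\sigma_k\to\Theta\le T$. Fatou's lemma gives $\mathbb P(E)\le q\mathbb P(E)$, so $E$ is null. It contains the event
$$\Big\{\Theta\le T,\ \liminf_{t\uparrow\Theta}\|u(t)-c\|_H<r'\Big\},$$
which proves (25).

Apply (25) to a countable cover of $H$ by coercive balls to get assertion 2. Apply it to the balls $\mathbb B(0,j)$ to get assertion 3. ∎

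## 6. Proof of Theorem B

**Assertion 1.** If $H=U$, this is part of Theorem A. Otherwise, (H4) shows that (1) holds in $U$. Apply $[\cdot,\phi]$ to the equation and use the Itô formula with $E=H$. This gives continuity in $H$. In both cases,
$$d\|u\|_H^2=\big(2[A(u),u]+\|B(u)\|_H^2\big)dt+2(u,B(u)\,dW)_H, \tag{26}$$
and the analogous formula holds for a difference of solutions.

**Assertion 3.** The function $\Phi(a)=\int_0^ads/\Psi(s)$ is concave and unbounded. By (26),
$$\Phi(\|u(t)\|_H^2)\le\Phi(\|u_0\|_H^2)+\int_0^t\Lambda(u)\,ds+M(t),\qquad t<\Theta.$$
In Lemma 1, let $a\to\infty$ and then $b\to\infty$. It follows that $\sup_{t<\Theta}\|u(t)\|_H<\infty$ a.s. on $\{\int_0^\Theta\Lambda(u)<\infty\}$. By Theorem A(3), $\Theta=\infty$ a.s. on that event.

**Removing the projections.** For $x\in V_\infty$, (H4) gives
$$(P_nA(x),x-c)_H\to[A(x),x-c],\qquad\|B(x)\|_H\le\liminf_n\|P_nB(x)\|_H .$$
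By Lemma 2 and (H4), the function $2[A(x),x-c]+\|B(x)\|_H^2$ is lower semicontinuous on $V$. Hence (5) implies
$$2[A(x),x-c]+\|B(x)\|_H^2\le f-\kappa\|x\|_V^\alpha,\qquad x\in V\cap\mathbb B(c,r). \tag{27}$$
The same argument works for any right side that is continuous on $V$. By Young's inequality, we may remove $c$ from (27) after changing $f$ and $\kappa$. The resulting inequality holds with a common $f$ and $\kappa$ on any finite union of coercive balls.

**Assertion 2.** The path $u(\cdot\wedge\tau)$ has a tight law in $C([0,T];H)$, where $T$ bounds $\tau$. Outside an event of arbitrarily small probability, it therefore stays in a deterministic compact set $K$. By stopping when it leaves $K$, we may assume $u(t)\in K$ for $t<\tau$.

Choose $d>0$ so that the closed $d$-neighbourhood of $K$ is covered by finitely many coercive balls. Let $R$ bound the $H$-norm on this neighbourhood. Put
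$$X_k=\|u^k-u\|_H^2,\qquad\sigma_k=\tau\wedge\Theta^k\wedge\inf\{t:X_k(t)\ge d^2\}.$$
Writing $x=u^k$ and $y=u$, the drift of $X_k$ is
$$2[A(x),x]+\|B(x)\|_H^2-2[A(x),y]-2[A(y),x-y]-2(B(x),B(y))_H+\|B(y)\|_H^2 .$$
Before $\sigma_k$, the form of (27) without $c$, the growth bounds and Young's inequality bound this by
$$g-\tfrac\kappa2\|u^k\|_V^\alpha,\qquad g=C(f+\rho_R(u)). \tag{28}$$
The process $g$ is independent of $k$ and is a.s. integrable on $[0,\tau]$.

By Lemma 1, the integrals $\int_0^{\sigma_k}\|u^k\|_V^\alpha$ are a.s. finite and bounded in probability. Theorem A(1) then gives $\sigma_k<\Theta^k$. Next, (6) and Lemma 1 give $\sup_{t<\sigma_k}|u^k-u|\to0$ in probability. Both cases of (H4) imply $\|x\|_H^2\le C|x|\|x\|_V$. Hence
$$\int_0^{\sigma_k}X_k\,dt\to0\quad\text{in probability}. \tag{29}$$

The martingale part of $X_k$ has quadratic variation density at most $8X_k(\rho_R(u^k)+\rho_R(u))$. Choose $p>1$ with $4(p-1)C_R\le\kappa/2$. In Itô's formula for $(k^{-1}+X_k)^p$, the dissipation in (28) absorbs the term $\|u^k\|_V^\alpha$ coming from the quadratic variation. Thus, for $t<\sigma_k$,
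$$(k^{-1}+X_k(t))^p\le(k^{-1}+X_k(0))^p+C\int_0^t(k^{-1}+X_k)^{p-1}g\,ds+M_k(t).$$
Since $X_k\le d^2$ before $\sigma_k$, (29) shows that the integral up to $\sigma_k$ tends to zero in probability. Lemma 1 and continuity now give $\sup_{t\le\sigma_k}X_k\to0$ in probability. In particular $\mathbb P(\sigma_k=\tau)\to1$, which proves assertion 2. ∎

## 7. Consequences

### 7.1 The Goodair–Crisan–Lang setting

**Corollary 5.** *Assume the hypotheses of [6, Theorem 3.15] or of the main theorem of [5]. Then the conclusions of Theorems A and B hold. In particular, the solution depends continuously on its datum in $H$, and a.s. on $\{\Theta<\infty\}$,*
$$\lim_{t\uparrow\Theta}\|u(t)\|_H=\infty,\qquad\int_0^\Theta\frac{L(u)}{\log(e+\|u\|_H^2)}\,dt=\infty .$$
*Here $L(x)=1+|x|^p+\|x\|_H^2$ for [6], and $L(x)=(1+|x|^p)(1+\|x\|_H^2)$ for [5].*

*Proof.* We use the numbering of [6], and take $\alpha=2$. Assumption 3.1 gives $P_nx\rightharpoonup x$ in $H$, so $V_\infty$ is dense in $H$. Replace $V$ temporarily by the closure of $V_\infty$ in $V$.

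Assumption 3.4 and the assumed pairing give (H1), (3) and (H4). The first inequality of Assumption 3.6 gives (4). The first inequality of Assumption 3.5 bounds the left side of (5), with $c=0$, by
$$C_TL(x)(1+\|x\|_H^2)-\kappa\|x\|_V^2.$$
This gives (H3+). Remove the projections as in (27), and apply Theorem B(3) with $\Psi(s)=(e+s)\log(e+s)$.

Lemma 3 also holds in the original space $V$. Together with Theorem A(1), it gives uniqueness and maximality in that class. ∎

The integral criterion implies (2). The proof does not use Assumptions 3.7 and 3.8, or the second inequalities in Assumptions 3.5 and 3.6. It uses Assumption 3.1 only for density, and the Lipschitz bounds only for (H1).

The second main theorem of [6], Theorem 4.9, is also covered. Apply our results to the triple $(H,U,U)$. The fourth space $X$ of [6] embeds in $H'$ through its pairing, taken nondegenerate as in [6, Proposition 6.5].

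Assumption 4.1 gives (H1) and (3). The first inequalities of Assumptions 3.6 and 4.3 give monotonicity and coercivity on $V$. They extend to $H$ by density and lower semicontinuity, because Assumptions 4.1 and 4.2 make $A:H\to X$ and $B:H\to\mathcal L_2(\mathfrak U,X)$ continuous. The blow-up criterion of that theorem therefore improves to $\lim_{t\uparrow\Theta}\|u(t)\|_U=\infty$.

### 7.2 Full local monotonicity without compactness

**Corollary 6.** *Let $H=U$, and assume (H1) and (H2).*

*(a) Suppose that, for a rate $f$, a constant $\kappa>0$ and a positive nondecreasing $C^1$ function $\Psi$,*
$$2\langle A(x),x\rangle+|B(x)|^2\le f\,\Psi(|x|^2)-\kappa\|x\|_V^\alpha .$$
*Then (H3+) holds and Theorems A and B apply. If $\int_0^\infty ds/\Psi(s)=\infty$, the solution is global.*

*(b) Suppose instead that (4) holds with an additional term $-\kappa_R\|x-y\|_V^\alpha$ on the right, where $\kappa_R>0$. Then (H3) holds automatically and Theorems A and B apply.*

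*Proof.* Take any increasing finite dimensional $V_n$ with dense union. In (a), (H3+) is immediate, and global existence is Theorem B(3) with $\Lambda=f$.

For (b), fix $x_0$ and put $R=|x_0|+2$. Choose $r\le1$ with $C_Rr^2\le2^{-\alpha}\kappa_R$. For $c\in V_\infty$ with $|c-x_0|<r$ and $x\in V\cap\mathbb B(c,r)$,
$$2\langle A(x),x-c\rangle+|B(x)|^2\le r^2(\rho_R(x)+\rho_R(c))-\kappa_R\|x-c\|_V^\alpha+2\langle A(c),x-c\rangle+2|B(x)||B(c)| .$$
Use $\|x-c\|_V^\alpha\ge2^{1-\alpha}\|x\|_V^\alpha-\|c\|_V^\alpha$, then (3) and Young's inequality. This gives (5). Since $c$ can be arbitrarily close to $x_0$ while $r$ stays fixed, (H3) holds. ∎

With $\Psi(s)=1+s$, part (a) gives the strong existence and uniqueness assertion of [12, Theorem 2.6]. It needs neither compactness of $V\subset H$ nor continuity of $B$ in the $H$-norm. Gradient noise is restricted only by (H2) and the displayed coercivity inequality.

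Part (b) contains [1, Theorem 3.3], including its critical case. Indeed, on bounded subsets of $H$, interpolation and Young's inequality turn [1, Assumption 3.1] into (3) with $\alpha=2$, together with
$$A(x)-A(y)=-A_0(x)(x-y)+E_1,\qquad B(x)-B(y)=B_0(x)(x-y)+E_2 .$$
Here $(A_0,B_0)$ is their bounded coercive linear pair, and for every $\varepsilon>0$,
$$\|E_1\|_{V'}+|E_2|\le\varepsilon\|x-y\|_V+C_\varepsilon(1+\|x\|_V+\|y\|_V)|x-y| .$$
These bounds give (H1) and the hypothesis of (b).

### 7.3 A non-Newtonian fluid on the whole space

On $\mathbb R^3$, with Leray projection $\mathcal P$ and symmetric gradient $\mathsf Du$, consider
$$du=\Big(\mathcal P\big(\operatorname{div}S(\mathsf Du)-u\cdot\nabla u\big)+\tfrac12\sum_iB_i^2u\Big)dt+\sum_iB_iu\,dW^i, \tag{30}$$
where $B_iu=\mathcal P(\xi_i\cdot\nabla u+M_iu)$. Assume that $S$ is a Lipschitz map of symmetric matrices with $S(0)=0$, and that for some $\nu>0$,
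$$(S(E)-S(E')):(E-E')\ge2\nu|E-E'|^2.$$
Assume that $\operatorname{div}\xi_i=0$ and that $k_i=\|\xi_i\|_{W^{1,\infty}}+\|M_i\|_{W^{1,\infty}}$ is square summable. This includes Stratonovich transport and Lie transport noise of any size.

The embeddings here are not compact. Moreover, $S$ is only Lipschitz, so the Lipschitz hypotheses on the drift in [1, 5, 6] need not hold.

**Corollary 7.** *For every divergence-free $\mathcal F_0$-measurable $u_0\in H^1(\mathbb R^3)$, equation (30) has a unique maximal solution in $C([0,\Theta);H^1)\cap L^2_{\rm loc}([0,\Theta);H^2)$. It depends continuously on $u_0$ as in Theorem B. If $3<q\le\infty$ and $2/\ell+3/q=1$, then a.s. on $\{\Theta<\infty\}$,*
$$\lim_{t\uparrow\Theta}\|u(t)\|_{H^1}=\infty,\qquad\int_0^\Theta\frac{\|u\|_{L^q}^{\ell}}{\log(e+\|u\|_{H^1}^2)}\,dt=\infty .$$

Logarithmic gains of this type are familiar for the deterministic Navier–Stokes equations [11].

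*Proof.* Let $V,H,U$ be the divergence-free subspaces of $H^2,H^1,L^2$, and take $\alpha=2$. Then $[y,x]=(y,(1-\Delta)x)$. Let $V_n$ consist of the fields with Fourier support in the ball of radius $n$. The projection $P_n$ is orthogonal in both $U$ and $H$.

Hypothesis (H1) follows from the weak form of $A$. The estimate
$$|A(x)|+\|B(x)\|_H\le C(1+\|x\|_H)\|x\|_V$$
gives (3) and (H4).

Since $\operatorname{div}\xi_i=0$, integration by parts gives, for $x\in V$ and $y\in H$,
$$|(B_iy,x)+(y,B_ix)|\le Ck_i|y||x|,\qquad|[B_iy,x]+(y,B_ix)_H|\le Ck_i\|y\|_H\|x\|_H .$$
Take $y=B_ix$ and sum over $i$. The noise and its Itô correction together then contribute at most $C|x|\|x\|_H$ to the energy inequality in $U$, and at most $C\|x\|_H\|x\|_V$ to the one in $H$.

For $x,y\in V$ and $z=x-y$, Ladyzhenskaya's inequality bounds the left side of (4) by
$$-2\nu\|\nabla z\|_{L^2}^2+C|z|\|z\|_H+C\|y\|_H|z|^{1/2}\|z\|_H^{3/2}\le C(1+\|y\|_H^4)|z|^2 .$$
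This proves (4).

Difference quotients and the monotonicity of $S$ give $[\mathcal P\operatorname{div}S(\mathsf Dx),x]\le-\nu\|\nabla x\|_{H^1}^2$. The Hölder and Gagliardo–Nirenberg inequalities give
$$\|x\cdot\nabla x\|_{L^2}\le C\|x\|_{L^q}\|x\|_H^{1-3/q}\|x\|_V^{3/q}.$$
By Young's inequality,
$$2[A(x),x]+\|B(x)\|_H^2\le C(1+\|x\|_{L^q}^{\ell})\|x\|_H^2-\kappa\|x\|_V^2 .$$
For $x\in V_n$, the left side dominates that of (5) with $c=0$. Taking $q=6$ gives (H3+). Apply Theorems A and B with $\Psi(s)=(e+s)\log(e+s)$. ∎
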